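\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hn}{\mathbb H^{n}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\Av}{\mathbf A}
\allowdisplaybreaks[1]

\begin{document}

\title[Radial multipliers on hyperbolic spaces]{Characterization of radial $L^{p}$-multipliers on real hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the isometry-invariant operators that are bounded on $L^{p}$ of the real hyperbolic space $\Hn$, for $n\geq4$ and $1<p<2(n-1)/(n+1)$. No regularity is assumed and no derivative is lost. Such an operator is bounded if and only if it is bounded on radial functions. This in turn is equivalent to two one-dimensional conditions: the boundary value of the multiplier on the critical line is a Fourier multiplier of $L^{p}(\R)$, and the regularized kernels have the correct $L^{p}$-norms.
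\end{abstract}

\maketitle

\section{Introduction}
No usable description of the Fourier multipliers of $L^{p}(\R^{n})$ is known for $p\neq1,2,\infty$, but radial multipliers behave better. Garrig\'os and Seeger \cite{GS} described those that are bounded on radial $L^{p}$-functions when $1<p<2n/(n+1)$. Heo, Nazarov and Seeger \cite{HNS} then proved that for $n\geq4$ and $1<p<2(n-1)/(n+1)$, every convolution operator $T$ with a radial kernel satisfies
\begin{equation}\label{euclid}
\|T\|_{p\to p}\asymp\sup_{t>0}\,t^{n/p}\,\|T[\psi(t\,\cdot)]\|_{p},
\end{equation}
where $\psi$ is any fixed non-zero Schwartz function.

Negative curvature brings a new constraint. Clerc and Stein \cite{CS} showed that the multiplier of an invariant operator on $L^{p}$ of a noncompact symmetric space extends holomorphically to a tube. On homogeneous trees, which have no high frequencies, the boundary values on this tube decide everything.

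\begin{Theorem}[{\cite{CMW}}]\label{tree}
Let $1<p<2$. A radial convolution operator on a homogeneous tree is bounded on $L^{p}$ if and only if its spherical multiplier extends to a bounded, even, periodic holomorphic function on the strip $|\Im z|<1/p-1/2$ whose boundary value is a Fourier multiplier of $\ell^{p}(\Z)$.
\end{Theorem}

Wr\'obel \cite[Section 1]{W} left open whether a characterization of this kind is feasible on symmetric spaces of rank one. We give one on the real hyperbolic spaces $\Hn$, in the range of exponents of \eqref{euclid}.

We first fix some notation; details are in Section \ref{prelim}. Let $\cL$ be the non-negative Laplacian of $\Hn$, $\rho=(n-1)/2$ and $D=\sqrt{\cL-\rho^{2}}$. The bounded operators on $L^{2}(\Hn)$ that commute with isometries are the operators $T=m(D)$, with $m\in L^{\infty}(\R)$ even. We write $\|T\|_{p,\mathrm{rad}}$ for the norm of $T$ on radial $L^{p}$-functions. For $1<p<2$ put $\eta=(2/p-1)\rho$. If $m$ extends to a bounded holomorphic function on $|\Im\lambda|<\eta$, let
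$$M_{p}(m)=\text{the norm of }m(\cdot+i\eta)\text{ as a Fourier multiplier of }L^{p}(\R),$$
and let $M_{p}(m)=\infty$ otherwise. Finally, let $G_{t}$ be the radial kernel of $(1+t^{2}\cL)^{-n}$, and put
$$A_{p}(m)=\sup_{0<t\leq1}t^{n/p'}\,\|m(D)G_{t}\|_{p}.$$
Since $m(D)G_{t}$ is radial, both quantities involve only functions of one variable.

\begin{Theorem}\label{main}
Let $n\geq4$ and $1<p<2(n-1)/(n+1)$. For an even $m\in L^{\infty}(\R)$, the following are equivalent:
\begin{enumerate}
\item[(i)] $m(D)$ is bounded on $L^{p}(\Hn)$.
\item[(ii)] $m(D)$ is bounded on the radial functions in $L^{p}(\Hn)$.
\item[(iii)] $M_{p}(m)$ and $A_{p}(m)$ are finite.
\end{enumerate}
Moreover, with constants depending only on $n$ and $p$,
\begin{equation}\label{equivalence}
\|m(D)\|_{p\to p}\asymp\|m(D)\|_{p,\mathrm{rad}}\asymp M_{p}(m)+A_{p}(m).
\end{equation}
\end{Theorem}

By duality, this also describes the multipliers of $L^{p'}(\Hn)$. The first condition in (iii) is that of Theorem \ref{tree} and the second is that of \eqref{euclid}. Neither can be dropped (Remark \ref{independent}).

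The range of $p$ comes from a single Euclidean inequality. Let $\sigma^{E}_{s}U(X)$ be the mean of $U$ over the sphere with centre $X$ and radius $s$ in $\R^{n}$. We say that $(\mathrm W_{q})$ holds if
$$\int_{0}^{\infty}\|\sigma^{E}_{s}U\|_{q}^{q}\;s^{n-1}\,ds\leq C\|U\|_{q}^{q}\quad\text{whenever }\operatorname{supp}\widehat U\subset\{1/2\leq|\xi|\leq2\}.$$
This is a theorem of \cite{HNS} for $n\geq4$ and $q>2(n-1)/(n-3)$, and it is expected for all $q>2n/(n-1)$. Theorem \ref{main} therefore follows from the next result.

\begin{Theorem}\label{transfer}
Let $n\geq3$, and suppose that $(\mathrm W_{q_{0}})$ holds in $\R^{n}$ for some $2n/(n-1)<q_{0}<\infty$. Then \eqref{equivalence} holds on $\Hn$ for all $1<p<q_{0}'$.
\end{Theorem}

To our knowledge, earlier work on symmetric spaces gives sufficient conditions that are not necessary. Those in \cite{A,CS,I1,I2,MW,ST} are of Mikhlin--H\"ormander or Marcinkiewicz type. Giulini, Mauceri and Meda \cite{GMM} used Euclidean multiplier norms, but on a larger strip. The closest results are Wr\'obel's \cite{W}, for all spaces of rank one. He assumes that $M_{p}(m)$ is finite and that $m$ satisfies Mikhlin estimates of order $N>(n+3)/2$ at infinity. Alternatively, he assumes that $M_{p}((\lambda^{2}+4\rho^{2})^{\rho/2}m)$ is finite and that Mikhlin estimates hold on a smaller strip. In our range, Corollary \ref{weight} removes the latter estimates and lowers the power $\rho$ of the weight to its sharp value $\eta$. On the sphere, a counterpart of \eqref{euclid} for compactly supported multipliers is due to Denson \cite{D}. We do not treat the other spaces of rank one, and outside the range of Theorem \ref{main} our sufficiency result is only conditional.

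Our starting point is an idea of Rano \cite{R}. He writes a Poisson transform on a tree, at a real spectral parameter, as conditional expectations of the boundary function plus a sum of its martingale differences with oscillating coefficients. He then estimates this sum by an inequality that ignores the phases. We split the kernel of a spherical mean on each horosphere in the same way, into its average and its Littlewood--Paley differences. Sources at different heights feed different differences. Their contributions thus add in $\ell^{p}$ whatever their phases, and $A_{p}(m)$ controls them. Only the average feels the phases, and it is exactly the Euclidean multiplier measured by $M_{p}(m)$.

Three other ingredients are borrowed. Working in horospherical coordinates goes back to \cite{I1,CMW}. Conformal models were used to import Euclidean estimates in \cite{T}. Our summation over frequencies adapts arguments of \cite{HNS,PRS}.

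\medskip
\noindent\textbf{Plan of the paper.} Section \ref{prelim} collects notation and known facts. In Section \ref{single} we estimate superpositions of spheres at one frequency. In Section \ref{char} we sum over the frequencies and prove the theorems.

\medskip
\noindent\textbf{Generalities.} We assume $n\geq3$ throughout. The conjugate exponent of $p$ is $p'$. We write $a\lesssim b$ for $a\leq Cb$, and $a\asymp b$ for $a\lesssim b\lesssim a$. Constants may depend on $n$, on the exponents and on fixed auxiliary functions and constants. The kernel of an operator $T$ is $T(z',z)$, and $T^{t}$ is its transpose.

\section{Preliminaries}\label{prelim}

\subsection{Hyperbolic spaces}
We realize $\Hn$ as the set of points $z=(x,y)$ with $x\in\R^{n-1}$ and $y>0$. The measure is $dz=y^{-n}\,dx\,dy$, and the distance is given by
\begin{equation}\label{distance}
2yy'\cosh d(z,z')=|x-x'|^{2}+y^{2}+y'^{2}.
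\end{equation}
Translations in $x$ and dilations are isometries. Let $\sigma_{r}f(z)$ be the mean of $f$ over the sphere with centre $z$ and radius $r$, and let $d\mu(r)=|S^{n-1}|\sinh^{n-1}r\,dr$. The operator with radial kernel $k$ is $\int k(r)\sigma_{r}\,d\mu(r)$. For functions $F(r,z)$, Lebesgue norms refer to $d\mu(r)\,dz$, and $F(r)$ means $F(r,\cdot)$.

\subsection{Spherical functions}
We refer to \cite{H,K} for the following facts. The multiplier of $\sigma_{r}$ is the spherical function $\varphi_{\lambda}(r)$. For real $\lambda$,
\begin{equation}\label{spherical}
|\varphi_{\lambda}(r)|\leq\varphi_{0}(r)\asymp(1+r)e^{-\rho r},\qquad|\varphi_{\lambda}(r)|\lesssim(|\lambda|\sinh r)^{-\rho},
\end{equation}
and $|\partial_{r}\varphi_{\lambda}|\lesssim1+|\lambda|$. The Plancherel density is $O((1+|\lambda|)^{n-1})$. If $1<p<2$ and $|c|<\eta$, then $\varphi_{ic}\in L^{p'}(\mu)$.

We also use a special case of Anker's theorem \cite{A}. If $m$ is even and holomorphic near the strip $|\Im\lambda|\leq\rho$, and $|m^{(l)}(\lambda)|\leq(1+|\lambda|)^{-l}$ on this strip for $l\leq n+1$, then $\|m(D)\|_{p\to p}\lesssim1$ for $1<p<\infty$.

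\subsection{A reproducing formula}
Let $\mathcal P(c)$ consist of the Fourier transforms of even smooth functions supported in $[-c,c]$. Take $\phi\in\mathcal P(c)$ and $0<t\leq1$. By the Paley--Wiener theorem and the inversion formula, $\phi(tD)$ has a kernel supported in $\{d\leq ct\}$, and
\begin{equation}\label{bump}
|\phi(tD)(z',z)|+t\,|\nabla\phi(tD)(z',z)|\lesssim t^{-n}.
\end{equation}
In particular, $\phi(tD)$ is bounded on every $L^{p}$, uniformly in $t$.

We use a local Calder\'on formula of the kind introduced in \cite{Ry}. Fix $\gamma\in\mathcal P(1/16)$ with $\gamma(0)=1$, and put $\beta(\lambda)=\lambda^{2n}\gamma(\lambda)$. Choose an even polynomial $P$ such that
$$\Gamma(\lambda):=P(\lambda)\gamma(\lambda)^{4}\gamma(\lambda/2)^{4}=1+O(\lambda^{8n+2})\quad\text{as }\lambda\to0.$$
Then $\Gamma=\gamma^{4}\tilde\gamma$ and $\Gamma(\lambda)-\Gamma(2\lambda)=\beta(\lambda)^{4}\tilde\beta(\lambda)$, with $\tilde\gamma,\tilde\beta\in\mathcal P(1/2)$. Put $\beta_{0}=\gamma$ and $\tilde\beta_{0}=\tilde\gamma$. For $j\geq1$ put $\beta_{j}=\beta(2^{-j}\cdot)$ and $\tilde\beta_{j}=\tilde\beta(2^{-j}\cdot)$. With $L_{j}=\beta_{j}(D)$ and $\tilde L_{j}=\tilde\beta_{j}(D)$, telescoping gives
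\begin{equation}\label{reproducing}
\Gamma(2^{-J}D)=\sum_{j=0}^{J}L_{j}^{4}\tilde L_{j}.
\end{equation}
For $2\leq q<\infty$, $1<p<\infty$ and all choices of signs,
\begin{equation}\label{LP}
\sum_{j}\|L_{j}g\|_{q}^{q}\lesssim\|g\|_{q}^{q},\qquad\Big\|\sum_{j\leq J}\pm L_{j}\Big\|_{p\to p}\lesssim1.
\end{equation}
The first estimate follows by interpolation between $q=2$ and $q=\infty$, and the second from Anker's theorem.

\subsection{Horospherical averages and differences}
Let $1<p<2$, and let $T=m(D)$ have a radial kernel $k\in L^{p}(\mu)$. Then
$$\int_{\R^{n-1}}T((x,y),(0,y'))\,dx=(yy')^{\rho}\,h(\log(y/y')),$$
where $h$ is the Abel transform of $k$. The function $h$ is even, $\widehat h=m$, and $e^{c|s|}h\in L^{1}(\R)$ for $c<\eta$. We define the \emph{vertical part} of $T$ by
$$\overline Tf(x,y)=\int_{0}^{\infty}(yy')^{\rho}\,h(\log(y/y'))\,f(x,y')\,y'^{-n}\,dy'.$$
It acts on each vertical line separately, and it agrees with $T$ on functions of $y$ alone. The substitution $f=y^{2\rho/p}F(x,-\log y)$ turns $\overline T$, acting on $L^{p}(\Hn)$, into convolution with $e^{\eta s}h(s)$ in the last variable. If this convolution is bounded, then so is convolution with $e^{cs}h$ for $|c|\leq\eta$, by evenness and the three lines theorem. Thus
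\begin{equation}\label{vertical}
\|\overline T\|_{p\to p}=M_{p}(m),\qquad\text{and similarly}\quad\|\overline T\|_{2\to2}=\|T\|_{2\to2}.
\end{equation}

For $a\in\Z$, let $\chi_{a}$ be the indicator function of the slab $\Sigma_{a}=\{e^{-a}\leq y<e^{1-a}\}$. Fix $\theta\in C_{c}^{\infty}(\R^{n-1})$ equal to $1$ near the origin. Let $\cE_{a}$ be the Fourier multiplier $\theta(e^{-a}\xi)$ in the variable $x$, and put
$$\Delta_{a}=\cE_{a}-\cE_{a-1},\qquad\Theta=\sum_{a\in\Z}\cE_{a}\chi_{a}.$$
The operators $\cE_{a}$ and $\Delta_{a}$ play the roles of conditional expectations and martingale differences. They commute with $T$, with $\overline T$ and with the $\chi_{a'}$. These operators and $\Theta$ are uniformly bounded on every $L^{p}$. For $1\leq p\leq2$,
\begin{equation}\label{type}
\Big\|\sum_{a}\Delta_{a}g_{a}\Big\|_{p}^{p}\lesssim\sum_{a}\|\Delta_{a}g_{a}\|_{p}^{p}.
\end{equation}
To see this, write $\Delta_{a}=\tilde\Delta_{a}\Delta_{a}$ with slightly larger annular cutoffs $\tilde\Delta_{a}$. The map $(f_{a})\mapsto\sum\tilde\Delta_{a}f_{a}$ is bounded from $\ell^{p}(L^{p})$ to $L^{p}$ for $p=1$ and $p=2$, and we interpolate.

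\subsection{The Euclidean inequality}
Let $\psi_{\circ}$ be a radial smooth function on $\R^{n}$ with small support and sufficiently many vanishing moments, such that $\widehat\psi_{\circ}\neq0$ on $1/2\leq|\xi|\leq2$. Put $\psi=\psi_{\circ}*\psi_{\circ}$.

\begin{Theorem}[{\cite[Section 3]{HNS}}]
If $n\geq4$ and $1\leq p<2(n-1)/(n+1)$, then
$$\Big\|\int_{1}^{\infty}\sigma^{E}_{s}(\psi*F(s))\,s^{n-1}ds\Big\|_{p}^{p}\lesssim\int_{1}^{\infty}\|F(s)\|_{p}^{p}\;s^{n-1}ds.$$
\end{Theorem}

For $p>1$, duality and division by $\widehat\psi$ give $(\mathrm W_{p'})$; the radii $s\leq1$ are trivial.

\section{Superpositions of spheres at a fixed frequency}\label{single}
From now on $q_{0}$ is as in Theorem \ref{transfer}. We put $p_{0}=q_{0}'$ and $\kappa=n-1-2n/q_{0}$, so that $\kappa>0$. In this section we fix $j\geq0$ and write
$$R=2^{j},\qquad K_{r}=K_{j,r}=L_{j}^{2}\sigma_{r}.$$
All constants are independent of $j$.

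In a conformal model, hyperbolic spheres are Euclidean spheres. The first lemma uses this to transplant $(\mathrm W_{q_{0}})$. The model is centred at a point between the centres of the spheres and the region where they are observed.

\begin{Lemma}\label{transplant}
Fix $C_{0}\geq1$. For $z_{0}\in\Hn$ and $\nu_{1},\nu_{2}\geq0$, let
\begin{align*}
\Omega&=\{(r,z):|d(z,z_{0})-\nu_{1}|\leq C_{0},\ |r-\nu_{1}-\nu_{2}|\leq C_{0}\},\\
Z&=\{z:|d(z,z_{0})-\nu_{2}|\leq C_{0}\}.
\end{align*}
If $F$ is supported in $\Omega$, then
$$\Big\|\int K_{r}F(r)\,d\mu(r)\Big\|_{L^{p_{0}}(Z)}\lesssim e^{-\kappa\nu_{1}}R^{-n/q_{0}}\|F\|_{p_{0}}.$$
\end{Lemma}

\begin{proof}
Write $q=q_{0}$. By duality, it suffices to show that for $g$ supported in $Z$,
\begin{equation}\label{dual}
\iint_{\Omega}|\sigma_{r}L_{j}^{2}g(z)|^{q}\,d\mu(r)\,dz\lesssim e^{-\kappa q\nu_{1}}R^{-n}\|g\|_{q}^{q}.
\end{equation}
Put $\Lambda=e^{\nu_{2}}$. Realize $\Hn$ as the ball $\{|X|<\Lambda\}$, centred at $z_{0}$, with line element $\omega|dX|$, where $\omega=2\Lambda/(\Lambda^{2}-|X|^{2})$. A point at distance $d$ from $z_{0}$ has $|X|=\Lambda\tanh(d/2)$. So on the $1$-neighbourhood of $Z$ we have $\omega\asymp1$, and all derivatives of $\omega$ are bounded there.

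Let $z$ lie at distance $d$ from $z_{0}$ in the direction $e$. The hyperbolic sphere with centre $z$ and radius $r$ meets the line $\R e$ at the points $\Lambda\tanh((d\pm r)/2)\,e$. It is therefore the Euclidean sphere with centre $X$ and radius $s$, where
$$X=\tau\sinh d\cdot e,\qquad s=\tau\sinh r,\qquad\tau=\frac{\Lambda}{\cosh r+\cosh d}.$$
Since $s\pm|X|=\Lambda\tanh((r\pm d)/2)$, the map $(d,r)\mapsto(|X|,s)$ is injective, with Jacobian $\tau^{2}$. Hence $dX\,ds=\tau^{n+1}dz\,dr$. Hyperbolic surface measure is $\omega^{n-1}$ times Euclidean surface measure, so
$$\sigma_{r}L_{j}^{2}g(z)=\tau^{n-1}\sigma^{E}_{s}U(X),\qquad\text{where }U=\omega^{n-1}L_{j}^{2}g.$$
The left side of \eqref{dual} is thus a constant multiple of
$$\iint\tau^{(n-1)q-2n}\,|\sigma^{E}_{s}U(X)|^{q}\,s^{n-1}\,dX\,ds,$$
taken over the image $\Omega'$ of $\Omega$. On $\Omega'$ we have $\tau\asymp e^{-\nu_{1}}$, $|X|\lesssim1$ and $s=\Lambda+O(1)$. As $(n-1)q-2n=\kappa q$, it remains to bound the norm of $\sigma^{E}_{s}U(X)$ in $L^{q}(\Omega',s^{n-1}dX\,ds)$ by $CR^{-n/q}\|g\|_{q}$.

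Let $U=\sum_{l\geq0}U_{l}$ be the inhomogeneous Littlewood--Paley decomposition in $\R^{n}$. For $l\geq1$, rescaling $(\mathrm W_{q})$ shows that $U_{l}$ contributes at most $C2^{-ln/q}\|U_{l}\|_{q}$. The same holds for $l=0$. Indeed, $U_{0}=\phi*U_{0}$ for a Schwartz function $\phi$, and
$$|\sigma^{E}_{s}U_{0}|\leq\|\sigma^{E}_{s}\phi\|_{q'}\|U_{0}\|_{q}\lesssim(1+s)^{-(n-1)/q}\|U_{0}\|_{q},$$
while $\Omega'$ has bounded Lebesgue measure.

Finally, $\|U\|_{q}\lesssim\|g\|_{q}$. For $j\geq1$ we also have $U=R^{-4n}\omega^{n-1}D^{4n}\gamma(D/R)^{2}g$. Here $\omega^{n-1}D^{4n}$ is a differential operator of order $4n$, whose coefficients are bounded, with all their derivatives, near the support of $\gamma(D/R)^{2}g$. So $\|U\|_{W^{-4n,q}(\R^{n})}\lesssim R^{-4n}\|g\|_{q}$. In all cases,
$$\|U_{l}\|_{q}\lesssim\min\{1,(2^{l}/R)^{4n}\}\,\|g\|_{q}.$$
Multiplying by $2^{-ln/q}$ and summing over $l$ finishes the proof.
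\end{proof}

The next lemma provides gains at the exponent $1$. Part (i) is the hyperbolic form of an argument in \cite{HNS}.

\begin{Lemma}\label{ellone}
Fix $C_{0}\geq1$ and a Schwartz function $\psi$ on $\R^{n-1}$. Let $j\geq1$ and $1/R\leq\delta\leq1$, and put $\psi_{\delta}=\delta^{1-n}\psi(\cdot/\delta)$.
\begin{enumerate}
\item[(i)] If $r\geq\delta$ and $b$ is supported in a ball of radius $C_{0}\delta$, then
$$\|L_{j}\sigma_{r}b\|_{1}\lesssim\delta^{1/2}R^{-\rho}\|b\|_{2}.$$
\item[(ii)] If $r\geq1$ and $z\in\Sigma_{0}$, then $\|\psi_{\delta}*K_{r}(\cdot,z)\|_{1}\lesssim(R\delta)^{-1/2}$, where the convolution is in the variable $x$.
\item[(iii)] If $r\geq1$, then $\|\overline K_{r}\|_{1\to1}\lesssim R^{-1/2}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The function in (i) is supported in a shell of volume $O(\delta\sinh^{n-1}r)$. By \eqref{spherical} and the bound $|\beta(\lambda)|\lesssim|\lambda|^{\rho}$, we have $\|L_{j}\sigma_{r}\|_{2\to2}\lesssim(R\sinh r)^{-\rho}$. The Cauchy--Schwarz inequality gives (i).

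For (ii), write $\psi$ as a sum of functions supported in unit cubes, with summable supremum norms. By translation invariance we may assume that $\psi$ is bounded and supported in the unit cube. Then $\psi_{\delta}*K_{r}(\cdot,z)=L_{j}\sigma_{r}b$, where $b=\psi_{\delta}*L_{j}(\cdot,z)$ is supported in a ball of radius $O(\delta)$. By \eqref{bump}, $\|b\|_{1}\lesssim1$ and $\|b\|_{\infty}\lesssim R\delta^{1-n}$, so $\|b\|_{2}\lesssim R^{1/2}\delta^{-\rho}$. Part (i) gives the bound $(R\delta)^{1/2-\rho}$, and $\rho\geq1$.

For (iii), dilation invariance lets us consider only sources $z\in\Sigma_{0}$. Apply (ii) with $\delta=1$ and $\int\psi=1$, and note that convolution with $\psi$ preserves integrals in $x$.
\end{proof}

The direct analogue of $(\mathrm W_{q})$ fails on $\Hn$ when the radii are unbounded (see Remark \ref{independent}). It becomes true once the horospherical average is subtracted. We consider two cases together:
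\begin{equation}\label{cases}
\begin{aligned}
&\text{(a)}\quad I=(0,2],&&N_{j,r}=K_{j,r};\\
&\text{(b)}\quad I=[1,\infty),&&N_{j,r}=K_{j,r}-\overline K_{j,r}\Theta.
\end{aligned}
\end{equation}

\begin{Proposition}\label{key}
Let $1<p<p_{0}$. In both cases of \eqref{cases}, every bounded compactly supported $F$ satisfies
$$\Big\|\int_{I}N_{j,r}F(r)\,d\mu(r)\Big\|_{p}\lesssim R^{-n/p'}\|F\|_{p}.$$
\end{Proposition}

\begin{proof}
In case (a), cover $\Hn$ by boundedly overlapping unit balls and split $F$ accordingly. Apply Lemma \ref{transplant} with $\nu_{1}=\nu_{2}=0$ to each piece. The outputs also overlap boundedly, so the estimate holds at the exponent $p_{0}$. It is trivial at the exponent $1$, and we interpolate.

In case (b), define for $a,v\in\Z$
$$P^{a,v}_{r}=\begin{cases}\Delta_{a+v}K_{r}\chi_{a},&v\geq1,\\ \Delta_{a+v}(K_{r}-\overline K_{r})\chi_{a},&v\leq0.\end{cases}$$
Strongly on $L^{p}$, the operator $\cE_{a}$ tends to the identity as $a\to\infty$ and to $0$ as $a\to-\infty$. Hence the sum over $v$ telescopes to $(K_{r}-\overline K_{r}\cE_{a})\chi_{a}$, and $N_{j,r}=\sum_{a,v}P^{a,v}_{r}$. We also localize the radius and the height of the output. For integers $\nu\geq1$ and $u$, put
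$$S^{u,v}_{\nu,a}F=\chi_{a+\nu-u}\int_{\nu}^{\nu+1}P^{a,v}_{r}F(r)\,d\mu(r).$$
We must estimate the sum of all these terms. Each depends only on the restriction $F_{\nu,a}$ of $F$ to $[\nu,\nu+1)\times\Sigma_{a}$. By dilation invariance the norm of $S^{u,v}_{\nu,a}$ does not depend on $a$, so we take $a=0$ in the first two steps.

\emph{Step 1: the exponent $p_{0}$.} Let $z\in\Sigma_{0}$, $z'\in\Sigma_{\nu-u}$ and $\nu\leq r\leq\nu+1$, and suppose that $K_{r}(z',z)\neq0$. Then $d(z,z')=\nu+O(1)$, and \eqref{distance} gives
\begin{equation}\label{support}
|x-x'|^{2}+y^{2}+y'^{2}\asymp e^{u}.
\end{equation}
In particular, only the range $-C\leq u\leq2\nu+C$ occurs.

Divide $\R^{n-1}$ into cubes of side $e^{u/2}$. Suppose that $x$ lies in the cube with centre $x_{0}$, and put $z_{0}=(x_{0},e^{u/2})$. By \eqref{distance} and \eqref{support},
$$d(z,z_{0})=u/2+O(1),\qquad d(z',z_{0})=\nu-u/2+O(1).$$
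So Lemma \ref{transplant} applies to the part of $F_{\nu,0}$ lying over this cube, with $\nu_{1}=\max\{u/2,0\}$ and $\nu_{2}=\max\{\nu-u/2,0\}$. By \eqref{support}, the outputs of different cubes overlap boundedly in $\Sigma_{\nu-u}$. Therefore
\begin{equation}\label{slab}
\Big\|\chi_{\nu-u}\int K_{r}F_{\nu,0}(r)\,d\mu(r)\Big\|_{p_{0}}\lesssim e^{-\kappa u/2}R^{-n/q_{0}}\|F_{\nu,0}\|_{p_{0}}.
\end{equation}

Now apply \eqref{slab} to functions $F(r,y)\zeta(\epsilon x)$, with $\zeta\in C_{c}^{\infty}(\R^{n-1})$, and let $\epsilon\to0$. This gives the same bound for $\overline K_{r}$ on a single vertical line, and hence on $\Hn$ by Fubini's theorem. Since the $\Delta_{v}$ are uniformly bounded,
\begin{equation}\label{pzero}
\|S^{u,v}_{\nu,a}\|_{p_{0}\to p_{0}}\lesssim e^{-\kappa u/2}R^{-n/q_{0}}.
\end{equation}

\emph{Step 2: the exponent $1$.} We claim that
\begin{equation}\label{pone}
\|S^{u,v}_{\nu,a}\|_{1\to1}\lesssim w_{u,v}:=\begin{cases}e^{-|v-\log R|/2},&v\geq1,\\ \min\{1,e^{v+u/2}\},&v\leq0.\end{cases}
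\end{equation}
It suffices to bound the $L^{1}$-norm of $\chi_{\nu-u}P^{0,v}_{r}(\cdot,z)$, and we may take $z=(0,y)\in\Sigma_{0}$.

For $1\leq v\leq\log R$, use Lemma \ref{ellone}(ii) with $\delta=e^{-v}$. For $v>\log R$, note that the kernel $\psi^{v}$ of $\Delta_{v}$ has integral zero and lives at the scale $e^{-v}$. So \eqref{bump} gives $\|\Delta_{v}L_{j}(\cdot,z)\|_{1}\lesssim Re^{-v}$, which suffices. For $v\leq0$, the function to be estimated is
$$\chi_{\nu-u}(y')\int\big(\psi^{v}(x'-x'')-\psi^{v}(x')\big)\,K_{r}((x'',y'),z)\,dx''.$$
The difference has $L^{1}(dx')$-norm $O(\min\{1,e^{v}|x''|\})$. Moreover $|x''|\lesssim e^{u/2}$ by \eqref{support}, and $\|K_{r}(\cdot,z)\|_{1}\lesssim1$. This proves \eqref{pone}.

\emph{Step 3: summation.} Let $\vartheta=q_{0}/p'\in(0,1)$. Interpolating between \eqref{pzero} and \eqref{pone}, we get
$$\|S^{u,v}_{\nu,a}F\|_{p}\lesssim c_{u,v}R^{-n/p'}\|F_{\nu,a}\|_{p},\qquad c_{u,v}=e^{-\kappa\vartheta u/2}\,w_{u,v}^{1-\vartheta}.$$
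Fix $u$ and $v$. A term contributes to the slab $\Sigma_{a'}$ only if $a+\nu-u=a'$. The terms on a given slab thus have distinct indices $a$, and they lie in the ranges of distinct differences $\Delta_{a+v}$. Applying \eqref{type} on each slab, we obtain
$$\Big\|\sum_{\nu,a}S^{u,v}_{\nu,a}F\Big\|_{p}^{p}\lesssim\sum_{\nu,a}\|S^{u,v}_{\nu,a}F\|_{p}^{p}\lesssim\big(c_{u,v}R^{-n/p'}\|F\|_{p}\big)^{p}.$$
Finally $\sum_{v}w_{u,v}^{1-\vartheta}\lesssim1+|u|$, uniformly in $R$. Hence $\sum_{u\geq-C}\sum_{v}c_{u,v}\lesssim1$, and the proposition follows.
\end{proof}

\section{Characterization of \texorpdfstring{$L^{p}$}{Lp}-multipliers on \texorpdfstring{$\Hn$}{hyperbolic space}}\label{char}
We start with the necessary conditions, which hold for every $1<p<2$.

\begin{Proposition}\label{necessity}
If $1<p<2$, then $M_{p}(m)+A_{p}(m)\lesssim\|m(D)\|_{p,\mathrm{rad}}$.
\end{Proposition}

\begin{proof}
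We have $\|G_{t}\|_{1}=1$, and the inversion formula gives $\|G_{t}\|_{\infty}\lesssim t^{-n}$. So $\|G_{t}\|_{p}\lesssim t^{-n/p'}$, which bounds $A_{p}(m)$.

To bound $M_{p}(m)$, we may replace $m$ by $m\Gamma(t\,\cdot)$ and let $t\to0$ at the end. We may thus assume that $T=m(D)$ has a kernel $k\in L^{p}(\mu)$. Let $F\in C_{c}(\R)$ and $o_{\ell}=(0,e^{\ell})$, and put $f_{\ell}=F(d(\cdot,o_{\ell})-\ell)$. As $\ell\to\infty$, the functions $f_{\ell}$ converge locally uniformly to $f=F(-\log y)$.

We have $|f_{\ell}|\lesssim\varphi_{0}(d(\cdot,o_{\ell}))/\varphi_{0}(\ell)$. By the mean value property of $\varphi_{0}$, it follows that $\sigma_{r}|f_{\ell}|(z)\lesssim\varphi_{0}(r)$ for each fixed $z$, uniformly in $\ell$. Since $k\varphi_{0}\in L^{1}(\mu)$, dominated convergence gives $Tf_{\ell}\to\overline Tf$ pointwise.

Both $f_{\ell}$ and $Tf_{\ell}$ are radial about $o_{\ell}$, and the point $(0,e^{-s})$ lies at distance $\ell+s$ from $o_{\ell}$ when $s>-\ell$. Write the inequality $\|Tf_{\ell}\|_{p}^{p}\leq\|T\|_{p,\mathrm{rad}}^{p}\|f_{\ell}\|_{p}^{p}$ in polar coordinates and divide by $e^{2\rho\ell}$. Fatou's lemma yields
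$$\int_{\R}|\overline Tf(0,e^{-s})|^{p}e^{2\rho s}\,ds\leq\|T\|_{p,\mathrm{rad}}^{p}\int_{\R}|F(s)|^{p}e^{2\rho s}\,ds.$$
Now apply \eqref{vertical}.
\end{proof}

Next we add the frequencies without loss.

\begin{Proposition}\label{summation}
Let $1<p<p_{0}$, and take either case of \eqref{cases}. Suppose that $k_{j}$ is supported in $I$ and that $\|k_{j}\|_{L^{p}(\mu)}\leq2^{jn/p'}$. Put $S_{j}=\int k_{j}(r)N_{j,r}\,d\mu(r)$. Then, uniformly in $J$,
$$\Big\|\sum_{j=0}^{J}L_{j}S_{j}L_{j}\Big\|_{p\to p}\lesssim1.$$
\end{Proposition}

\begin{proof}
By \eqref{spherical} and \eqref{vertical}, the integrals converge in the operator norm of $L^{2}$. So we may assume that each $k_{j}$ is bounded with compact support. By Proposition \ref{key}, $\|S_{j}\|_{p\to p}\lesssim1$, and the same holds if $k_{j}$ is restricted to any subinterval.

We estimate the transposed operator on $L^{q}$, where $q=p'$. Partition $\Hn$ into the cubes $2^{a}(x_{0}+[0,1)^{n-1})\times[2^{a},2^{a+1})$, with $a\in\Z$ and $x_{0}\in\Z^{n-1}$. For $l\geq0$, let $Q_{l}(z)$ be the dyadic subcube of generation $l$ that contains $z$. Its hyperbolic diameter is comparable to $2^{-l}$, and its measure to $2^{-ln}$. Let $\Av_{l}G(z)$ be the mean of $|G|$ over the ball with centre $z$ and radius $C_{0}2^{-l}$. We take $C_{0}$ so large that this ball contains the $2^{1-l}$-neighbourhood of $Q_{l}(z)$.

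For $j>l$, let $S_{j,l}$ be the part of $S_{j}$ with $r>2^{-l}$. We first show that, for some $\epsilon>0$,
\begin{equation}\label{gain}
\|\Av_{l}S_{j,l}^{t}g\|_{q}\lesssim2^{-\epsilon(j-l)}\|g\|_{q}.
\end{equation}
Consider $Vg(r,z)=\Av_{l}N_{j,r}^{t}g(z)$, for $r\in I$ with $r>2^{-l}$. Choose $q_{0}<q_{1}<q$. The dual of Proposition \ref{key} gives $\|Vg\|_{q_{1}}\lesssim2^{-jn/q_{1}}\|g\|_{q_{1}}$.

On the other hand, $Vg(r,z)=\int g\,N_{j,r}b$ for some $b=b_{r,z}$ supported in the ball of radius $C_{0}2^{-l}$ about $z$, with $|b|\lesssim2^{ln}$. Parts (i) and (iii) of Lemma \ref{ellone} give $\|N_{j,r}b\|_{1}\lesssim2^{-(j-l)/2}$ for every such $b$. So $\|Vg\|_{\infty}\lesssim2^{-(j-l)/2}\|g\|_{\infty}$.

Freezing the functions $b_{r,z}$ produces a linear operator with the same two bounds. By interpolation,
$$\|Vg\|_{q}\lesssim2^{-jn/q}\,2^{-\epsilon(j-l)}\|g\|_{q}.$$
H\"older's inequality in $r$ now gives \eqref{gain}.

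Let $g\in C_{c}^{\infty}(\Hn)$, $g_{j}=L_{j}g$ and $G=\sum_{j\leq J}L_{j}S_{j}^{t}g_{j}$. Then $G\in L^{q}$. The dyadic form of the Fefferman--Stein inequality \cite{FS}, applied on each cube of generation $0$, gives $\|G\|_{q}\lesssim\|G^{\#}\|_{q}$, where
$$G^{\#}(z)=\frac1{|Q_{0}(z)|}\int_{Q_{0}(z)}|G|+\sup_{l\geq0}\,\inf_{c\in\mathbb C}\frac1{|Q_{l}(z)|}\int_{Q_{l}(z)}|G-c|.$$
For a given $l\geq0$ we split $G$ into three parts.

First take $j\leq l$. By \eqref{bump}, the oscillation of $L_{j}S_{j}^{t}g_{j}$ on $Q_{l}(z)$ is $O(2^{j-l}\Av_{j}S_{j}^{t}g_{j}(z))$. When $j=l=0$, the function itself obeys this bound.

Next take $j>l$ and $r\leq2^{-l}$. These terms occur only in case (a). There $S_{j}-S_{j,l}$ is a function of $D$ that is uniformly bounded on $L^{p}$ and $L^{p'}$, hence on $L^{2}$. Since $\sum|\beta_{j}|^{2}\lesssim1$ on $\R$, the operator $\sum_{j>l}L_{j}(S_{j}-S_{j,l})L_{j}$ is uniformly bounded on $L^{2}$. Its kernel is supported in $\{d\leq2^{1-l}\}$. So the mean of the modulus of this part over $Q_{l}(z)$ is $O((\Av_{l}(|g|^{2})(z))^{1/2})$.

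Last take $j>l$ and $r>2^{-l}$. The mean of $|L_{j}S_{j,l}^{t}g_{j}|$ over $Q_{l}(z)$ is $O(\Av_{l}S_{j,l}^{t}g_{j}(z))$.

Writing $j=l+\iota$ in the last part, we conclude that
$$G^{\#}\lesssim\Big(\sum_{j}(\Av_{j}S_{j}^{t}g_{j})^{q}\Big)^{1/q}+\sup_{l}\big(\Av_{l}(|g|^{2})\big)^{1/2}+\sum_{\iota\geq1}\Big(\sum_{l}(\Av_{l}S_{l+\iota,l}^{t}\,g_{l+\iota})^{q}\Big)^{1/q}.$$
The first term has $L^{q}$-norm $O(\|g\|_{q})$ by \eqref{LP}. So does the second, by the local Hardy--Littlewood theorem on $L^{q/2}$. So does the third, by \eqref{gain} and \eqref{LP}.
\end{proof}

\noindent\textit{Proof of Theorems \ref{transfer} and \ref{main}.}
Let $T=m(D)$ and $B=M_{p}(m)+A_{p}(m)$. By Proposition \ref{necessity}, we only need to prove that $\|T\|_{p\to p}\lesssim B$ when $B$ is finite.

Let $k_{j}$ be the radial kernel of $T\tilde L_{j}$. The operators $\tilde L_{j}(1+4^{-j}\cL)^{n}$ are uniformly bounded on $L^{p}$ by \eqref{bump}, so
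$$\|k_{j}\|_{L^{p}(\mu)}\lesssim\|TG_{2^{-j}}\|_{p}\leq2^{jn/p'}A_{p}(m).$$
By \eqref{reproducing},
\begin{equation}\label{expansion}
T\,\Gamma(2^{-J}D)=\sum_{j=0}^{J}L_{j}T_{j}L_{j},\qquad T_{j}=\int_{0}^{\infty}k_{j}(r)K_{j,r}\,d\mu(r).
\end{equation}
The left side tends to $T$ strongly on $L^{2}$. By Fatou's lemma, it is enough to bound it on $L^{p}$ uniformly in $J$.

Suppose first that every $k_{j}$ vanishes on $(0,1)$. Then $T_{j}=S_{j}+\overline T_{j}\Theta$, with $S_{j}$ as in case (b) of Proposition \ref{summation}. That proposition bounds $\sum L_{j}S_{j}L_{j}$ by $CA_{p}(m)$. The remaining sum $\sum L_{j}\overline T_{j}\Theta L_{j}$ is the average, over independent signs $\epsilon_{j}$ and $\epsilon_{j}'$, of
$$\Big(\sum_{j\leq J}\epsilon_{j}L_{j}\Big)\Big(\sum_{j\leq J}\epsilon_{j}\epsilon_{j}'\overline T_{j}\Big)\,\Theta\,\Big(\sum_{j\leq J}\epsilon_{j}'L_{j}\Big).$$
The outer factors are bounded by \eqref{LP}. By \eqref{vertical} and Mikhlin's theorem on $\R$, the second factor has norm
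$$M_{p}\Big(m\sum_{j\leq J}\epsilon_{j}\epsilon_{j}'\beta_{j}^{2}\tilde\beta_{j}\Big)\lesssim M_{p}(m).$$
So $\|T\|_{p\to p}\lesssim B$ in this case.

In general, let $T^{0}=m^{0}(D)$ be the part of \eqref{expansion} with $r\leq2$. Case (a) of Proposition \ref{summation} gives $\|T^{0}\|_{p\to p}\lesssim A_{p}(m)$. By Proposition \ref{necessity}, $M_{p}(m^{0})+A_{p}(m^{0})\lesssim B$. Hence the multiplier $m^{1}$ of $T^{1}=T\,\Gamma(2^{-J}D)-T^{0}$ satisfies $M_{p}(m^{1})+A_{p}(m^{1})\lesssim B$.

The kernel of $T^{1}$ vanishes for $r<7/4$, so the kernels of all the operators $T^{1}\tilde L_{j}$ vanish for $r<1$. The first case gives $\|T^{1}\|_{p\to p}\lesssim B$. This proves Theorem \ref{transfer}.

For Theorem \ref{main}, take any $q_{0}$ with $2(n-1)/(n-3)<q_{0}<p'$. \qed

\medskip
We now deduce the sufficient condition mentioned in the introduction. Note that $\eta=(n-1)(1/p-1/2)$.

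\begin{Corollary}\label{weight}
Let $n$ and $p$ be as in Theorem \ref{main}, and put $w(\lambda)=(\lambda^{2}+4\rho^{2})^{\eta/2}$. Then $\|m(D)\|_{p\to p}\lesssim M_{p}(wm)$.
\end{Corollary}

\begin{proof}
Mikhlin's theorem gives $M_{p}(m)\lesssim M_{p}(wm)$, so we must bound $A_{p}(m)$. Let $R=2^{j}$ and $s\geq0$. We claim that the kernel of $\cos(sD)L_{j}$ has $L^{1}$-norm $O(R^{\rho}e^{\rho s})$.

This kernel vanishes for $r>s+1/R$ and has $L^{2}$-norm $O(R^{n/2})$. So the Cauchy--Schwarz inequality handles the region $r\geq s-1/R$, and the whole kernel when $j=0$. For $r<s$, the kernel of $\cos(sD)$ is $c_{n}\partial_{s}(\cosh s-\cosh r)^{-\rho}$, with $c_{n}=0$ for odd $n$ (see \cite{LP,T}). For $j\geq1$, the operator $\cos(sD)L_{j}$ is the convolution in $s$ of $\pm R^{-2n}\partial_{s}^{2n}\cos(sD)$ with a function of bounded $L^{1}$-norm supported in $|s|\leq1/(16R)$. Its kernel at $r<s-1/R$ is therefore
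$$O\big(R^{-2n}(\sinh s)^{-\rho}\min\{1,s-r\}^{-\rho-2n-1}\big).$$
Integrating against $d\mu(r)$ proves the claim.

For even $h$, the kernel of $\widehat h(D)L_{j}$ thus has $L^{1}$-norm $O(R^{\rho}\|e^{\rho|s|}h\|_{1})$. By Plancherel's theorem its $L^{2}$-norm is $O(R^{\rho}\|h\|_{2})$. By interpolation, its $L^{p}$-norm is $O(R^{\rho}\|e^{\eta|s|}h\|_{p})$.

Take $\widehat h=m\beta_{j}^{2}\tilde\beta_{j}$. The functions $\lambda\mapsto R^{\eta}(\beta_{j}^{2}\tilde\beta_{j}/w)(R\lambda+i\eta)$ are uniformly bounded in the Sobolev space $W^{1,2}(\R)$, because $\beta$ vanishes to high order at $0$. Their inverse Fourier transforms are thus bounded in $L^{p}(\R)$, and
$$\|e^{\eta|s|}h\|_{p}\leq2\|e^{\eta s}h\|_{p}\lesssim R^{1/p'-\eta}M_{p}(wm).$$
Since $\rho+1/p'-\eta=n/p'$, the kernel of $m(D)L_{j}^{3}\tilde L_{j}$ has $L^{p}$-norm $O(R^{n/p'}M_{p}(wm))$.

Finally, $(1+t^{2}\cL)^{-1}$ and $t^{2}D^{2}(1+t^{2}\cL)^{-1}$ are uniformly bounded on $L^{p}$ for $0<t\leq1$. Hence
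$$\|(1+t^{2}\cL)^{-n}L_{j}\|_{p\to p}\lesssim\min\{1,(tR)^{-2n}\}.$$
Summing over $j$ with \eqref{reproducing} gives $\|m(D)G_{t}\|_{p}\lesssim t^{-n/p'}M_{p}(wm)$.
\end{proof}

\begin{Remark}\label{independent}
\textbf{(1)} The kernel $k(r)=e^{-2\rho r/p}(1+r)^{-1}$ lies in $L^{p}(\mu)$, so its multiplier has $A_{p}(m)<\infty$. Since $k$ is positive, $M_{p}(m)=\int k\,\varphi_{i\eta}\,d\mu$. This integral diverges, because $\varphi_{i\eta}(r)\asymp e^{-2\rho r/p'}$. So the literal analogue of \eqref{euclid} is false on $\Hn$, and the average must be subtracted in case (b) of Proposition \ref{key}.

\noindent\textbf{(2)} The multiplier $m(\lambda)=\cos\lambda$ has $M_{p}(m)<\infty$, but $\cos D$ loses exactly $(n-1)(1/p-1/2)$ derivatives on $L^{p}$ (see \cite{SSS}). So $A_{p}(m)$ cannot be dropped from \eqref{equivalence}, and the power of the weight in Corollary \ref{weight} cannot be lowered.
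\end{Remark}

\end{document}
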